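# A short proof of the weighted variation inequality for rough singular integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Hong and Li proved that the $q$-variation, $q>2$, of a homogeneous singular integral with bounded angular part has norm at most $C(w)_{A_p}^{1+1/q}\{w\}_{A_p}$ on $L^p(w)$. We give a short proof based on a single decomposition, with no separation into long and short variations. The proof also lowers the exponent $1+1/q$ to $1$.

## 1. Introduction

Let $n\ge1$, and let $\Omega\in L^\infty(S^{n-1})$ have mean zero with respect to surface measure $\sigma$. For a function $a$ on a set $I\subset(0,\infty)$, put
$$V_q(a(t):t\in I)=\sup_{t_0<\dots<t_N\text{ in }I}\Big(\sum_{i=1}^N|a(t_i)-a(t_{i-1})|^q\Big)^{1/q}.$$
We omit $I$ when $I=(0,\infty)$. We study
$$\mathcal V_qf(x)=V_q(T_tf(x)),\qquad T_tf(x)=\int_{|y|>t}\frac{\Omega(y/|y|)}{|y|^n}f(x-y)\,dy .$$
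Only the increments $T_af-T_bf$ enter $\mathcal V_qf$, and these make sense for every locally integrable $f$.

Write $\langle f\rangle_Q$ for the average of $f$ over a cube $Q$, $\ell(Q)$ for the side length, and $M$ for the Hardy–Littlewood maximal operator over cubes. The weight characteristics are
$$[w]_{A_p}=\sup_Q\langle w\rangle_Q\langle w^{1-p'}\rangle_Q^{p-1},\qquad [w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w1_Q),$$
$$(w)_{A_p}=\max\{[w]_{A_\infty},[w^{1-p'}]_{A_\infty}\},\qquad \{w\}_{A_p}=[w]_{A_p}^{1/p}\max\{[w]_{A_\infty}^{1/p'},[w^{1-p'}]_{A_\infty}^{1/p}\}.$$

### Previous results

Unweighted bounds for $\mathcal V_q$ are due to Campbell, Jones, Reinhold and Wierdl [CJRW]; see also [JSW]. Qualitative weighted bounds are in [CDHL]. Hytönen, Roncal and Tapiola [HRT] proved the bound $(w)_{A_p}\{w\}_{A_p}$ for the untruncated operator. Di Plinio, Hytönen and Li [DHL] and Lerner [Le2] obtained corresponding quantitative bounds for the maximal truncation.

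For the variation, the best result we know is the main theorem of Chen, Hong and Li [CHL, Theorem 1.1]: for $q>2$, $1<p<\infty$ and $w\in A_p$,
$$\|\mathcal V_qf\|_{L^p(w)}\le C_{n,p,q}\|\Omega\|_\infty\,(w)_{A_p}^{1+1/q}\{w\}_{A_p}\|f\|_{L^p(w)}.\tag{1}$$
We know of no other proof of (1). The recent papers [BS] and [CLW] concern the endpoint $p=1$ for variations, and [Wu] concerns the maximal truncation.

### What is new

**Theorem.** *Let $2<q<\infty$, $1<p<\infty$ and $w\in A_p$. For all $f\in L^p(w)$,*
$$\|\mathcal V_qf\|_{L^p(w)}\le C_{n,p,q}\|\Omega\|_\infty\,(w)_{A_p}\{w\}_{A_p}\|f\|_{L^p(w)}.$$

Since $(w)_{A_p}\ge1$, this contains (1). It also shows that the dependence on the weight can be taken independent of $q$, a question raised in [CHL, Remark 1.2]. We do not claim that the bound is sharp.

The proof in [CHL] separates long and short variations. It splits the long variation into three families, and one of these into three more. It runs the decomposition and interpolation scheme of [HRT] three times, and proves weak type and grand maximal estimates for three auxiliary operators. It also imports the weighted variation theorem for Dini kernels [FZ] and the weak type $(1,1)$ variation inequality for ball averages.

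We run the scheme of [HRT] once, on the whole variation, and need neither of those two imported theorems. Two observations make this possible.

1. The kernel is a superposition of measures on spheres, and each can be mollified at its own scale. Truncation then acts on the radius parameter and never cuts a smoothed kernel. Hence the kernel estimates can all be made in the total variation norm $V_1$.
2. The difference between $V_q$ and $V_1$ then matters only in unweighted $L^2$. There, after subtracting a Poisson integral, Plancherel's theorem handles all scales at once.

### Quoted results

Besides the Calderón–Zygmund decomposition and the weak type $(1,1)$ of $M$, we use four standard facts. None of them concerns singular integrals. We write $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, and $m(D)$ for the Fourier multiplier with symbol $m$.

**(A) Lépingle's inequality for the Poisson semigroup** [JR, LX]. For $q>2$,
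$$\|V_q(e^{-t|D|}f)\|_2\le C_{n,q}\|f\|_2 .$$

**(B) Sparse operators** [HL, HLi]. Call a family $\mathcal S$ of cubes $\gamma$-sparse if there are pairwise disjoint sets $E_P\subset P$, $P\in\mathcal S$, with $|E_P|\ge\gamma|P|$. For such a family and $w\in A_p$,
$$\Big\|\sum_{P\in\mathcal S}\langle|f|\rangle_P1_P\Big\|_{L^p(w)}\le C_{n,p,\gamma}\{w\}_{A_p}\|f\|_{L^p(w)}.$$
(For the standard passage from dyadic to general cubes, see [LN].)

**(C) Self-improvement of $A_p$** [HRT, Corollary 3.18], a consequence of the sharp reverse Hölder inequality [HP]. There is $c_n>0$ such that, for $w\in A_p$ and $\varepsilon=c_n/(w)_{A_p}$, we have $w^{1+\varepsilon}\in A_p$ and
$$\{w^{1+\varepsilon}\}_{A_p}\le C_{n,p}\{w\}_{A_p}^{1+\varepsilon}.$$

**(D) Stein–Weiss interpolation** [SW]. Suppose a linear operator has norm at most $N_i$ on $L^{p_i}(w_i)$, where $1\le p_i<\infty$, $i=0,1$. For $0<\vartheta<1$ it has norm at most $N_0^{\vartheta}N_1^{1-\vartheta}$ on $L^p(w)$, where
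$$\frac1p=\frac{\vartheta}{p_0}+\frac{1-\vartheta}{p_1},\qquad w^{1/p}=w_0^{\vartheta/p_0}w_1^{(1-\vartheta)/p_1}.$$

From now on $\|\Omega\|_\infty=1$. Implicit constants depend only on $n,p,q$.

## 2. The decomposition and the proof of the theorem

For a finite measure or integrable function $\nu$, let $\nu_r$ be the dilate with $\widehat{\nu_r}(\xi)=\hat\nu(r\xi)$. Let $\mu=\Omega\,d\sigma$, regarded as a measure on $\mathbb R^n$. In polar coordinates,
$$T_af-T_bf=\int_a^b\mu_r*f\,\frac{dr}r.\tag{2}$$

Fix $\phi\in C_c^\infty(\{|x|<1\})$ with $\int\phi=1$. As in [HRT], we use the scales $\delta_j=2^{-2^j}$, $j\ge0$. Put $\eta^0=\phi_{\delta_0}$, and $\eta^j=\phi_{\delta_j}-\phi_{\delta_{j-1}}$ for $j\ge1$. Define
$$\psi^j=\mu*\eta^j,\qquad S_t^jf=\int_t^\infty\psi_r^j*f\,\frac{dr}r,\qquad U_jf(x)=V_q(S^j_tf(x)).$$
Each $\psi^j$ is smooth and supported in $\{|x|<3/2\}$. For $f\in L^2$ the integral converges, because $\|\psi^j_r*f\|_\infty\le r^{-n/2}\|\psi^j\|_2\|f\|_2$. The function $S^j_tf(x)$ is continuous in $x$ and $C^1$ in $t$.

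The following two estimates are proved in Sections 3 and 4.

**Proposition 1.** *For $f\in L^2$, $\ \|U_jf\|_2\lesssim\delta_j^{1/20}\|f\|_2$.*

**Proposition 2.** *For $1<p<\infty$, $w\in A_p$, and bounded $f$ with compact support,*
$$\|U_jf\|_{L^p(w)}\lesssim2^j\{w\}_{A_p}\|f\|_{L^p(w)}.$$

**Proof of the theorem.** We may apply (D) to $U_j$ by the usual linearization. Given $f$, restrict $t$ to a finite set. Choose, measurably in $x$, a maximizing sequence and norming coefficients in the unit ball of $\ell^{q'}$. This writes the restricted variation as $Lf$, where $L$ is linear and $|Lg|\le U_jg$ for all $g$. Apply (D) to $L$, and let the finite set increase to the positive rationals.

First interpolate Proposition 1 with Proposition 2 for $w=1$, at an exponent on the far side of $p$ from $2$. (For $p=2$, use Proposition 1 alone.) For some $c=c(p)>0$ this gives
$$\|U_jf\|_p\lesssim2^j\delta_j^{\,c}\|f\|_p.$$
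Next take $\varepsilon$ from (C) and put $\vartheta=\varepsilon/(1+\varepsilon)$. Interpolate the last bound with Proposition 2 for the weight $w^{1+\varepsilon}$. Since $(1+\varepsilon)(1-\vartheta)=1$,
$$\|U_jf\|_{L^p(w)}\lesssim\big(2^j\delta_j^{\,c}\big)^{\vartheta}\big(2^j\{w\}_{A_p}^{1+\varepsilon}\big)^{1-\vartheta}\|f\|_{L^p(w)}=2^j\,2^{-c\vartheta2^j}\{w\}_{A_p}\|f\|_{L^p(w)}.$$

Let $f\in C_c^\infty$. As $J\to\infty$, the sum $\sum_{j\le J}\psi_r^j*f=\mu_r*\phi_{r\delta_J}*f$ tends to $\mu_r*f$, uniformly for bounded $r$. By (2) and Minkowski's inequality, $\mathcal V_qf\le\sum_jU_jf$. The theorem for such $f$ now follows from
$$\sum_{j\ge0}2^j\,2^{-c\vartheta2^j}\le2\int_0^\infty2^{-c\vartheta s}\,ds\lesssim\frac1\vartheta\lesssim(w)_{A_p}.$$

For general $f\in L^p(w)$, take $f_k\in C_c^\infty$ converging to $f$ in $L^p(w)$, and hence in $L^1_{\rm loc}$. Each increment $T_af_k-T_bf_k$ converges at every point. Thus $\mathcal V_qf\le\liminf_k\mathcal V_qf_k$, and Fatou's lemma finishes the proof. ∎

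In the rest of the paper $j$ is fixed, and we write $\delta,\eta,\psi,S_t,U$ without the index. Implicit constants do not depend on $j$.

## 3. Proof of Proposition 1

We subtract a smooth average of the untruncated operator, an idea that goes back to Cotlar (see [DR]). The remainder is handled by the following whole-line form of an inequality used for short variations in [JSW]: for $a\in C^1(0,\infty)$,
$$V_q(a)^2\le V_2(a)^2\le4\int_0^\infty|a(t)|\,|ta'(t)|\,\frac{dt}t.\tag{3}$$
For real $a$, this follows from $|u-v|^2\le2\big|\,u|u|-v|v|\,\big|$ and $(a|a|)'=2|a|a'$. For complex $a$, add the inequalities for the real and imaginary parts.

**Step 1: Fourier estimates.** Fix a unit vector $\theta$ and put $h(r)=\hat\eta(r\theta)$, so that
$$\hat\psi(r\theta)=h(r)\int_{S^{n-1}}e^{-ir\,y\cdot\theta}\,\Omega(y)\,d\sigma(y).$$
Uniformly in $\theta$,
$$|\hat\psi(r\theta)|\lesssim\min\{\delta^{1/2}r,\ 1,\ (\delta r)^{-1}\}\qquad(r>0),\tag{4}$$
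$$|h(r)|+r|h'(r)|\lesssim\min\{\delta^{1/2}r,\ 1\}\le\delta^{1/8}r^{1/4}\qquad(r\ge1).\tag{5}$$
For $j\ge1$, these hold because $h(r)=\hat\phi(\delta r\theta)-\hat\phi(\delta^{1/2}r\theta)$ and $\hat\phi$ is a Schwartz function. For $j=0$ we have $\delta=1/2$; the first bound in (4) comes from $\hat\mu(0)=0$, and the others are immediate.

Let $t\ge1$ and $s\neq0$. Using (5), either directly or after one integration by parts, we get
$$\Big|\int_t^{2t}e^{-irs}h(r)\frac{dr}r\Big|\lesssim\delta^{1/8}t^{1/4}\min\{1,|ts|^{-1}\}\le\delta^{1/8}t^{-1/4}|s|^{-1/2}.$$
Put $s=y\cdot\theta$ and integrate in $y$, using $\int_{S^{n-1}}|y\cdot\theta|^{-1/2}d\sigma(y)\lesssim1$. Summing over $t,2t,4t,\dots$ gives the first estimate below. The second follows from (4).
$$\Big|\int_t^\infty\hat\psi(r\theta)\frac{dr}r\Big|\lesssim\delta^{1/8}t^{-1/4}\quad(t\ge1),\qquad\Big|\int_0^t\hat\psi(r\theta)\frac{dr}r\Big|\lesssim\delta^{1/8}t\quad(t\le1).\tag{6}$$

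**Step 2: subtracting a Poisson integral.** Define
$$m(\xi)=\int_0^\infty\hat\psi(r\xi)\frac{dr}r,\qquad\rho(\xi)=\int_1^\infty\hat\psi(r\xi)\frac{dr}r-e^{-|\xi|}m(\xi).$$
The function $m$ is homogeneous of degree $0$, so
$$S_tf=e^{-t|D|}m(D)f+\rho(tD)f.$$
By (6), $|m|\lesssim\delta^{1/8}$. By (A), the $q$-variation of the first term therefore has $L^2$ norm $\lesssim\delta^{1/8}\|f\|_2$.

For the second term, observe that
$$\rho(t\theta)=\int_t^\infty\hat\psi(r\theta)\frac{dr}r-e^{-t}m(\theta)=(1-e^{-t})m(\theta)-\int_0^t\hat\psi(r\theta)\frac{dr}r.$$
Thus $|\rho(t\theta)|\lesssim\delta^{1/8}\min\{t,t^{-1/4}\}$ by (6), and $t\partial_t[\rho(t\theta)]=te^{-t}m(\theta)-\hat\psi(t\theta)$. Together with (4), this gives
$$\int_0^\infty|\rho(t\theta)|^2\frac{dt}t\lesssim\delta^{1/4},\qquad\int_0^\infty\big|t\partial_t[\rho(t\theta)]\big|^2\frac{dt}t\lesssim\log\frac1\delta .$$
Apply (3) to the $C^1$ function $t\mapsto\rho(tD)f(x)$. Then use Cauchy–Schwarz in $(x,t)$ and Plancherel's theorem:
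$$\begin{aligned}\|V_q(\rho(tD)f)\|_2^2&\le4\Big(\int_0^\infty\|\rho(tD)f\|_2^2\frac{dt}t\Big)^{1/2}\Big(\int_0^\infty\|t\partial_t[\rho(tD)f]\|_2^2\frac{dt}t\Big)^{1/2}\\&\lesssim\delta^{1/8}\Big(\log\frac1\delta\Big)^{1/2}\|f\|_2^2\lesssim\delta^{1/10}\|f\|_2^2 .\end{aligned}$$
Adding the bounds for the two terms proves the proposition. ∎

## 4. Proof of Proposition 2

The operator $U$ behaves like a Calderón–Zygmund operator with Dini constant $2^j$; compare the treatment of smooth truncations in [HLP]. Apart from Proposition 1, the only estimate of a variation that we need is the trivial one: for every interval $I$,
$$V_q(a(t):t\in I)\le\int_I|a'(t)|\,dt.\tag{7}$$
It will be used together with $t\partial_tS_tf=-\psi_t*f$.

**Step 1: a kernel estimate.** For $\ell>0$ and $|u|\le\sqrt n\,\ell$, put
$$H_{u,\ell}(z)=\int_\ell^\infty|\psi_r(z+u)-\psi_r(z)|\frac{dr}r .$$
We claim that
$$\|H_{u,\ell}\|_1\lesssim2^j\qquad\text{and}\qquad H_{u,\ell}*|f|\lesssim2^jMf\quad\text{everywhere}.\tag{8}$$

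Let $0<\tau\le1/2$. A ball of radius $\tau$ meets the unit sphere in a set of surface measure $\lesssim\tau^{n-1}$. Since $|\Omega|\le1$, it follows that
$$|\mu*\phi_\tau(z)|+\tau|\nabla(\mu*\phi_\tau)(z)|\lesssim\tau^{-1}1_{\{||z|-1|\le\tau\}}.$$
For fixed $z$, the set of $r>0$ with $\big||z|/r-1\big|\le\tau$ has $dr/r$-measure $\lesssim\tau$. Apply these two facts with $\tau=\delta_j$, and also with $\tau=\delta_{j-1}$ if $j\ge1$. For all $z$ and all $R>0$ we obtain
$$\int_R^{2R}|\psi_r(z)|\frac{dr}r\lesssim R^{-n},\qquad\int_R^{2R}|\nabla(\psi_r)(z)|\frac{dr}r\lesssim\delta^{-1}R^{-n-1}.$$
Take $R=2^k\ell$ with $k\ge0$. Using either the first bound, or the second integrated along the segment from $z$ to $z+u$, we get
$$\int_R^{2R}|\psi_r(z+u)-\psi_r(z)|\frac{dr}r\lesssim\min\{1,2^{-k}\delta^{-1}\}\,R^{-n}1_{\{|z|\le(3+\sqrt n)R\}}.$$
Since $\sum_{k\ge0}\min\{1,2^{-k}\delta^{-1}\}=2^j+2$, summing over $k$ proves (8).

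**Step 2: weak type $(1,1)$.** Let $f=g+\sum_Pb_P$ be the Calderón–Zygmund decomposition at height $\lambda$. Thus $b_P$ is supported in the cube $P$ and has mean zero, and
$$\|g\|_2^2\lesssim\lambda\|f\|_1,\qquad\sum_P|P|\le\|f\|_1/\lambda,\qquad\sum_P\|b_P\|_1\le2\|f\|_1.$$
By (7),
$$Uf\le Ug+\sum_P\int_0^\infty|\psi_r*b_P|\frac{dr}r.$$
Outside $4P$, the function $\psi_r*b_P$ vanishes for $r\le\ell(P)$. For larger $r$ we use the mean zero of $b_P$. With $c_P$ the center of $P$, (8) gives
$$\int_{\mathbb R^n\setminus4P}\int_0^\infty|\psi_r*b_P|\frac{dr}r\,dx\le\int_P\|H_{c_P-y,\ell(P)}\|_1\,|b_P(y)|\,dy\lesssim2^j\|b_P\|_1.$$
Also $\|Ug\|_2\lesssim\|g\|_2$ by Proposition 1. Chebyshev's inequality now yields
$$|\{Uf>\lambda\}|\lesssim2^j\|f\|_1/\lambda.\tag{9}$$

**Step 3: sparse domination.** This is the stopping-time argument of Lacey [La], in the form given by Lerner [Le1] and Lerner and Ombrosi [LO]. For a cube $Q$, put
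$$U_Qf(x)=1_Q(x)\,V_q(S_tf(x):0<t\le\ell(Q)),\qquad f_Q=f1_{4Q}.$$
By the support of $\psi$, we have $U_Qf=U_Qf_Q\le Uf_Q$. By (9) and the weak type $(1,1)$ of $M$, there is $C=C(n,q)$ such that
$$E=\{x\in Q:\ Uf_Q(x)+2^jMf_Q(x)>C2^j\langle|f|\rangle_{4Q}\}$$
has measure at most $2^{-n-2}|Q|$.

Let $P$ run over the maximal dyadic subcubes of $Q$ with $|P\cap E|>2^{-n-1}|P|$. These cubes are disjoint, cover $E$ up to a null set, and satisfy $\sum_P|P|\le|Q|/2$. Maximality gives $|P\cap E|\le|P|/2$, so each $P$ contains a point $x_P\notin E$.

Let $x\in P$. Split the range of $t$ at $\ell(P)$; the variation over two adjacent intervals is at most the sum of the two variations. On the upper range, compare $x$ with $x_P$ by (7). This gives
$$\begin{aligned}U_Qf(x)&\le U_Pf(x)+V_q(S_tf_Q(x):t\ge\ell(P))\\&\le U_Pf(x)+Uf_Q(x_P)+\big(H_{x-x_P,\ell(P)}*|f_Q|\big)(x_P).\end{aligned}$$
By (8), and because $x_P\notin E$, the last two terms are $\lesssim2^j\langle|f|\rangle_{4Q}$. On $Q\setminus E$, the function $U_Qf$ itself obeys this bound. Hence, for some $C'=C'(n,q)$,
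$$U_Qf\le C'2^j\langle|f|\rangle_{4Q}1_Q+\sum_PU_Pf\qquad\text{a.e.}$$

Iterate this inequality. After $k$ steps the remainder is supported on a set of measure at most $2^{-k}|Q|$. The cube $Q$ and all the selected cubes form a $\frac12$-sparse family $\mathcal S$, and
$$U_Qf\le C'2^j\sum_{P\in\mathcal S}\langle|f|\rangle_{4P}1_{4P}\qquad\text{a.e.}$$
The cubes $4P$, $P\in\mathcal S$, form a $\frac12 4^{-n}$-sparse family. By (B),
$$\|U_Qf\|_{L^p(w)}\lesssim2^j\{w\}_{A_p}\|f\|_{L^p(w)},$$
uniformly in $Q$. Finally, take $Q=[-N,N)^n$ and let $N\to\infty$. Then $U_Qf$ increases to $Uf$, and monotone convergence proves Proposition 2. ∎
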